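\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\title{Generation of Local Orthogonal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that symmetries and Eichler transformations generate the orthogonal group of every non-degenerate quadratic lattice over a non-Archimedean local field. This settles the problem left open by O'Meara and Pollak for ramified dyadic fields. If the residue field has more than two elements, every isometry of a lattice of rank $n$ is a product of at most $4n$ symmetries. For the residue field $\FF_2$ we determine, for every lattice, the quotient of the orthogonal group by the subgroup generated by symmetries. The method also shows that symmetries generate the unitary groups of quaternionic lattices. An appendix gives counterexamples over imperfect residue fields.
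\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Cartan and Dieudonn\'e, symmetries generate the orthogonal group of a non-degenerate quadratic space over a field, with the single exception of the split four-dimensional space over $\FF_2$ (see \cite[Ch.~11]{Taylor}). The arithmetic of quadratic forms calls for a similar statement about the group $O(L)$ of a lattice $L$ over the integers of a local field $K$. Now only the symmetries preserving $L$ may be used. We write $S(L)$ for the group they generate.

For non-dyadic $K$ the equality $O(L)=S(L)$ goes back to Kneser \cite{Kneser}. Over $\mathbb{Q}_2$ it can fail. O'Meara and Pollak showed that symmetries together with Eichler transformations generate $O(L)$ if $2$ is a prime element of $K$ \cite{OP1}, or if $L$ is modular \cite{OP2}. Xu \cite{Xu} reached the same conclusion over any finite extension of $\mathbb{Q}_2$, provided that the spinor norms of the rotations of $L$ do not exhaust $K^\times$. The corresponding problem for hermitian lattices was solved by Brandhorst and Hofmann, with an appendix by Manthe \cite{BH}, after earlier work of B\"oge \cite{Boege} and Hayakawa \cite{Hayakawa}. As they point out, the orthogonal problem was still open in general.

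In this paper we solve it, and we determine exactly when Eichler transformations are needed.

\begin{theorem*}
Let $K$ be a non-Archimedean local field of any characteristic with residue field $k$, and let $L$ be a lattice in a quadratic space over $K$ with non-degenerate polar form. Then $O(L)$ is generated by symmetries and Eichler transformations of $L$. More precisely:
\begin{enumerate}
\item If $k\neq\FF_2$, every $g\in O(L)$ is a product of at most $4\rk(1-g)$ symmetries of~$L$.
\item If $k=\FF_2$, then $O(L)/S(L)\cong(\ZZ/2\ZZ)^t$, where $t$ is the number of exceptional levels of $L$ (Definition~\ref{def:exceptional}). The quotient has a basis of Eichler transformations attached to hyperbolic planes that split $L$.
\end{enumerate}
\end{theorem*}

The number $t$ is read off from the Jordan ranks, the norms and the residual quadratic spaces of $L$. It is unbounded: a sum of $m$ hyperbolic planes of distinct scales has $t=m-1$.

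The proof uses no classification of lattices, and we give it for all types of forms at once. This has three further consequences.
\begin{itemize}
\item Symmetries generate the unitary group of every hermitian or skew-hermitian lattice over a local quaternion division algebra (Corollary~\ref{cor:quaternion}). For dyadic skew-hermitian lattices, Arenas-Carmona \cite[Lemma~6.7]{AC} proved this for diagonal lattices with sufficiently separated scales. Such generators are the basis of the spinor norm computations in \cite{AC,AQ}.
\item For the hermitian lattices of \cite{BH} over a ramified extension with residue field $\FF_2$, we obtain the exact quotient $U(L)/S(L)$ (Remark~\ref{rem:hermitian}).
\item We determine all discrete valuation rings over which $O(L)=S(L)$ holds for every $L$ (Theorem~\ref{thm:rings}).
\end{itemize}

Our starting point is Wall's parametrization of isometries \cite{Wall}. Cho, Lee and Lee \cite[Proposition~3.3]{CLL} recently used it to factor any isometry of a dyadic quadratic lattice into symmetries and isometries $T$ with $\rk(1-T)=2$. For their purpose, the computation of local densities, it is enough to place each such $T$ in a connected family. Our task is to decompose $T$.

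Each factor $T$ is built from two vectors and has a \emph{level} $i\in\ZZ$. If $L$ has a symmetry of level $i$ and $k\neq\FF_2$, an argument known over fields writes $T$ as a product of four symmetries. The difficulty is that there may be no such symmetry. We show that one of the two vectors can then be chosen as a sum of two parts, coming from the nearest levels above and below $i$ that do carry symmetries (Proposition~\ref{prop:key}), and that $T$ splits accordingly. Over $\FF_2$ the same splitting yields a biadditive symbol with values in $O(L)/S(L)$, from which we compute this group.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:generators} introduces the generators and Wall's construction. Part (1) of the theorem is proved in Section~\ref{sec:symmetries} and part (2) in Section~\ref{sec:two}. The appendix treats imperfect residue fields.

\section{Lattices over discrete valuation rings}\label{sec:prelim}

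Let $D$ be a division ring with a surjective valuation $\nu\colon D\to\ZZ\cup\{\infty\}$, valuation ring $\OO$ and maximal ideal $\fp=\pi\OO=\OO\pi$. We assume that $k=\OO/\fp$ is commutative. We do not assume completeness. Fix an involution $a\mapsto\bar a$ of $D$ preserving $\nu$, a sign $\eps=\pm1$, and a form parameter $\Lambda$ (see \cite[Ch.~5]{HO}), that is, an additive group with
\[
\{a-\eps\bar a\mid a\in D\}\subseteq\Lambda\subseteq\{a\in D\mid a+\eps\bar a=0\},\qquad a\Lambda\bar a\subseteq\Lambda\quad(a\in D).
\]
Let $V\ne0$ be a finite-dimensional left vector space over $D$. Let $h\colon V\times V\to D$ be non-degenerate and linear in the first variable, with $h(y,x)=\eps\overline{h(x,y)}$. Let $q$ assign to each $x\in V$ a coset $q(x)\subseteq D$ of $\Lambda$, such that for all $\sigma\in q(x)$
\[
a\sigma\bar a\in q(ax),\qquad q(x+y)=q(x)+q(y)+h(x,y),\qquad h(x,x)=\sigma+\eps\bar\sigma .
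\]
A \emph{lattice} is a finitely generated $\OO$-submodule $L$ spanning $V$. The group of automorphisms of $L$ preserving $h$ and $q$ is denoted by $U(L)$.

Two cases matter most. In the \emph{quadratic case} $\Lambda=0$. This forces $\eps=1$ and the involution to be trivial, so $q$ is a quadratic form over a field, $h$ is its polar form, and $U(L)=O(L)$. In the \emph{hermitian case} $\Lambda=\{a\mid a+\eps\bar a=0\}$ and $q(x)=\{\sigma\mid\sigma+\eps\bar\sigma=h(x,x)\}$, so $U(L)$ is the unitary group of $h$. If $D$ does not have characteristic two, every non-degenerate hermitian or skew-hermitian form arises in this way.

A sesquilinear form $\psi$ on a free $\OO$-module $M$ of finite rank is \emph{$i$-perfect} if it has values in $\fp^i$ and induces a non-degenerate form on $M/\fp M$ with values in $\fp^i/\fp^{i+1}$. Every semilinear map $M\to\fp^i$ is then equal to $\psi(m,\cdot)$ for a unique $m\in M$.

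Fix a lattice $L$. Splitting off lines and planes on which $h$ attains its least valuation gives a \emph{Jordan splitting}: an orthogonal decomposition of $L$ into summands $J_j$, $j\in\ZZ$, almost all zero, such that $h$ is $j$-perfect on $J_j$. Put $r_j=\rk J_j$ and
\begin{equation}\label{eq:Li}
L_i=\{x\in L\mid h(x,L)\subseteq\fp^i\}=\bigoplus_j\fp^{\max(0,i-j)}J_j .
\end{equation}
The form $h$ induces a form on $L_i/\fp L_i$ with values in $\fp^i/\fp^{i+1}$. By \eqref{eq:Li} its radical has codimension $r_i$ and equals
\begin{equation}\label{eq:rad}
(L_{i+1}/\fp L_i)\oplus(\fp L_{i-1}/\fp L_i).
\end{equation}
For $x\in V$ let $\mu(x)=\sup\{\nu(\sigma)\mid\sigma\in q(x)\}$, so that $\mu(ax)=\mu(x)+2\nu(a)$. Let $n_i$ be the minimum of $\mu$ on $L_i$. In the quadratic case $\fp^{n_i}$ is the ideal generated by $q(L_i)$. We define the $\OO$-modules
\[
N_i=\{x\in L_i\mid\mu(x)\ge i\},\qquad Z_i=\{x\in N_i\mid h(x,N_i)\subseteq\fp^{i+1}\},\qquad W_i=N_i/Z_i .
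\]
In the quadratic case these are, up to the treatment of the radical, the canonical lattices and residual spaces of \cite[Section~2]{CLL}. The group $U(L)$ acts on all of them, and
\begin{equation}\label{eq:incl}
\fp N_i\subseteq N_{i+1}\subseteq N_i,\qquad \fp^{\max(0,i-j)}N_j\subseteq Z_i\quad(j\ne i).
\end{equation}
In particular $W_i$ is a vector space over $k$. It is zero if $r_i=0$.

\begin{definition}
A \emph{root of level $i$} is a pair $(s,\sigma)$ with $s\in L_i$, $\sigma\in q(s)$ and $\nu(\sigma)=i$. We call $s$ a \emph{root vector}, and we allow $s=0$. The level $i$ is \emph{occupied} if it has a root, and \emph{empty} otherwise. It is \emph{defective} if it has a root with $s\in Z_i$, and \emph{regular} otherwise.
\end{definition}

Let $i^+$ be the least occupied level above $i$ and $i^-$ the greatest occupied level below $i$. Put
\[
A_i=N_{i^+},\qquad B_i=\fp^{\,i-i^-}N_{i^-}.
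\]
If there is no such level, we set $i^\pm=\pm\infty$ and take the corresponding module to be zero. By \eqref{eq:incl} both modules lie in $Z_i$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] If $i$ is empty, then $i$ is regular and $Z_i=N_i$.
\item[(b)] If $i$ is regular, then $N_i\cap L_{i+1}=N_{i+1}$ and $N_i\cap\fp L_{i-1}=\fp N_{i-1}$.
\item[(c)] If $0\neq\lambda\in\Lambda$, then every level $i\equiv\nu(\lambda)\bmod 2$ is defective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $x,y\in N_i$ choose $\sigma\in q(x)\cap\fp^i$ and $\tau\in q(y)\cap\fp^i$. As there are no roots, $\sigma$, $\tau$ and the element $\sigma+\tau+h(x,y)$ of $q(x+y)$ all lie in $\fp^{i+1}$.

(b) Both intersections lie in $Z_i$, and regularity gives $\mu\ge i+1$ on $Z_i$.

(c) Use the roots $(0,a\lambda\bar a)$ with $a\in D^\times$.
\end{proof}

\section{Symmetries, Eichler transformations and Wall data}\label{sec:generators}

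\begin{definition}
For $s\in V$ and $0\ne\sigma\in q(s)$, the \emph{symmetry} $S_{s,\sigma}$ is the map
\[
x\longmapsto x-h(x,s)\sigma^{-1}s .
\]
The symmetries lying in $U(L)$ are the \emph{symmetries of $L$}. They generate a normal subgroup $S(L)$.
\end{definition}

The inverse of $S_{s,\sigma}$ is $S_{s,\eps\bar\sigma}$, and every root defines a symmetry of $L$. Conversely, let $S_{s,\sigma}\in U(L)$ with $s\neq0$. Since $S_{as,a\sigma\bar a}=S_{s,\sigma}$, we may take $s$ primitive in $L$. Then $h(L,s)\sigma^{-1}\subseteq\OO$, so $(s,\sigma)$ is a root.

\begin{definition}
In the quadratic case, the \emph{hyperbolic plane} $H(i)$ is $\OO u\oplus\OO u'$ with $q(u)=q(u')=0$ and $h(u,u')=\pi^i$. Suppose that $L=H(i)\perp L'$ and $v\in L'\cap N_i$. The associated \emph{Eichler transformation} of $L$ is
\begin{equation}\label{eq:eichler}
x\longmapsto x+\pi^{-i}h(x,u)v-\pi^{-i}h(x,v)u-\pi^{-2i}q(v)h(x,u)u .
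\end{equation}
\end{definition}

Both kinds of maps are instances of Wall's construction \cite{Wall}. We need an integral version in which the parametrizing module need not embed into $V$.

\begin{definition}
A \emph{(Wall) datum of level $i$} is a free $\OO$-module $M$ of finite rank with an $i$-perfect sesquilinear form $\psi$ and a linear map $\varphi\colon M\to L_i$ such that
\begin{equation}\label{eq:wall}
\psi(m,m)\in q(\varphi m),\qquad h(\varphi m,\varphi n)=\psi(m,n)+\eps\overline{\psi(n,m)}\qquad(m,n\in M).
\end{equation}
It is \emph{alternating} if $\psi(m,m)\in\fp^{i+1}$ for all $m$. For $x\in V$ let $m_x\in D\otimes_\OO M$ be the unique element with $\psi(m_x,n)=h(x,\varphi n)$ for all $n\in M$, and put
\[
T_M(x)=x-\varphi(m_x).
\]
A \emph{datum on $(u,v)$} is a datum of rank two with a basis $e_1,e_2$ such that $\varphi e_1=u$ and $\varphi e_2=v$. We write $\psi_{ab}=\psi(e_a,e_b)$.
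\end{definition}

It suffices to check \eqref{eq:wall} on a basis, and \eqref{eq:wall} implies $\varphi(M)\subseteq N_i$. A datum of rank one with a basis is the same as a root, and $T_M$ is the corresponding symmetry. A datum of an empty level is alternating. In an alternating datum of rank two, $\psi_{12}$ and $\psi_{21}$ have valuation $i$.

\begin{lemma}\label{lem:wall}
Let $M$ be a datum of level $i$.
\begin{enumerate}
\item[(a)] We have $T_M\in U(L)$, and $T_M(x)-x\in\fp^{\max(0,j-i)}\varphi(M)$ for $x\in L_j$.
\item[(b)] Let $\psi$ be $i$-perfect on a submodule $M_1$, and put $M_2=\{m\in M\mid\psi(m,M_1)=0\}$. Then $M=M_1\oplus M_2$, both summands are data of level $i$, and $T_M=T_{M_2}T_{M_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $x\in L$ we have $h(x,\varphi M)\subseteq\fp^i$, so $m_x\in M$. If $x\in L_j$ with $j>i$, then in the same way $m_x\in\fp^{j-i}M$. By \eqref{eq:wall},
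\begin{align*}
q(T_Mx)&=q(x)+q(\varphi m_x)-\psi(m_x,m_x)=q(x),\\
h(T_Mx,T_My)&=h(x,y)-\psi(m_x,m_y)-\eps\overline{\psi(m_y,m_x)}+h(\varphi m_x,\varphi m_y)=h(x,y).
\end{align*}
The form $\psi^*(m,n)=\eps\overline{\psi(n,m)}$ also makes $M$ a datum of level $i$. Since $h(T_Mx,\varphi n)=-\psi^*(m_x,n)$, this datum defines the inverse of $T_M$. Hence $T_M(L)=L$.

(b) Perfectness on $M_1$ gives the direct sum. The Gram matrix is block triangular, so $\psi$ is $i$-perfect on $M_2$. Write $m_x=m_1+m_2$. For $n\in M_1$ we have $\psi(m_1,n)=h(x,\varphi n)$, whence $T_{M_1}x=x-\varphi m_1$. For $n\in M_2$,
\[
h(T_{M_1}x,\varphi n)=\psi(m_x,n)-\psi(m_1,n)-\eps\overline{\psi(n,m_1)}=\psi(m_2,n).
\]
Thus $T_{M_2}T_{M_1}x=x-\varphi m_1-\varphi m_2$.
\end{proof}

Conversely, two data $M_1,M_2$ of level $i$ combine to a datum $M_1*M_2$ on $M_1\oplus M_2$, with $\psi(m_2,m_1)=0$ and $\psi(m_1,m_2)=h(\varphi m_1,\varphi m_2)$ for $m_a\in M_a$. By (b) its isometry is $T_{M_2}T_{M_1}$.

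For dyadic quadratic lattices the next result is \cite[Proposition~3.3]{CLL}. The same argument works in our setting.

\begin{proposition}\label{prop:gauss}
Every $g\in U(L)$ is a product of $a$ symmetries of $L$ and $b$ isometries defined by alternating data of rank two, for some $a,b$ with $a+2b\le\rk(1-g)$.
\end{proposition}

\begin{proof}
Let $g\neq1$. Put $\varphi=1-g$ and $\psi(x,y)=h(x,\varphi y)$ for $x,y\in L$. Since $g$ is an isometry, \eqref{eq:wall} holds. Let $i$ be the least valuation of a value of $\psi$, so that $\varphi(L)\subseteq L_i$. If some $\psi(x,x)$ has valuation $i$, put $M=\OO x$. Otherwise choose $x,y$ with $\nu(\psi(x,y))=i$ and put $M=\OO x+\OO y$. In this case, expanding $\psi(x+y,x+y)$ shows $\nu(\psi(y,x))=i$, so $M$ is an alternating datum of rank two.

For $z\in M$ we have $m_z=z$, hence $T_Mz=gz$. If $gz=z$, then $h(z,\varphi V)=0$, hence $m_z=0$ and $T_Mz=z$. So $T_M^{-1}g$ fixes the direct sum $DM\oplus\ker(1-g)$, and we conclude by induction on $\rk(1-g)$.
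\end{proof}

\section{Generation by symmetries}\label{sec:symmetries}

In this section we assume that $k$ is perfect if it has characteristic two.

\subsection{Occupied levels}
As over a field, one auxiliary symmetry removes the alternating property.

\begin{lemma}\label{lem:four}
Let $M$ be a datum of rank two and level $i$. If $M$ is not alternating, $T_M$ is a product of two symmetries of $L$. If $M$ is alternating, $T_M$ is a product of four symmetries of $L$, provided that there is a root $(s,\sigma)$ of level $i$ and that either $k\ne\FF_2$ or $h(s,\varphi M)\subseteq\fp^{i+1}$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:wall}(b). For the second, choose a basis $e_1,e_2$ of $M$ with $h(s,\varphi e_1)=0$. Let $\OO e$ be the datum given by $(s,\sigma)$, and put $M'=\OO e*M$, so that $T_{M'}=T_MS_{s,\sigma}$. For a unit $c$ let $f=e+ce_1$. Then $\psi(f,f)=\sigma+c\psi_{11}\bar c$ has valuation $i$, and $d=\psi_{21}\bar c\,\psi(f,f)^{-1}$ is a unit. The vector $f'=e_2-df$ satisfies $\psi(f',f)=0$ and
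\[
\psi(f',f')=\psi(f',e_2)=\psi_{22}-d\bigl(h(s,\varphi e_2)+c\psi_{12}\bigr).
\]
This has valuation $i$ unless $c\equiv-h(s,\varphi e_2)\psi_{12}^{-1}\bmod\fp$. Under either hypothesis some unit $c$ avoids this class. Splitting off $\OO f$ and then $\OO f'$ by Lemma~\ref{lem:wall}(b) writes $T_{M'}$ as a product of three symmetries of $L$.
\end{proof}

\subsection{Changing the level}
We use two operations on data of rank two. The first splits the second vector into a sum, and the second moves the datum to another level.

\begin{lemma}\label{lem:split}
Let $M$ be an alternating datum of level $i$ on $(u,v_1+v_2)$, where $v_1\in N_i$ and $h(u,v_1)\in\fp^{i+1}$. Let $\zeta\in q(v_1)\cap\fp^i$. Then $T_M=T_{M_2}T_{M_1}$, where $M_1$ and $M_2$ are data of level $i$ on $(u,v_1)$ and on $(u+\gamma v_1,v_2)$ for some $\gamma\in\fp$. The Gram matrix of $M_1$ has the form
\[
\begin{pmatrix}\psi_{11}&*\\ \psi_{21}&\zeta\end{pmatrix}.
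\]
\end{lemma}

\begin{proof}
Let $M_0$ be the datum on $(0,v_1)$ with basis $e_3,e_4$ and
\[
\psi_{33}=0,\qquad\psi_{34}=\pi^i,\qquad\psi_{43}=-\eps\bar\pi^i,\qquad\psi_{44}=\zeta .
\]
For this datum $\psi(m_x,e_3)=0$, so $m_x\in De_3$ and $T_{M_0}=1$. Hence $M'=M*M_0$ defines the isometry $T_M$. Choose the unit $c$ with $\psi_{43}\bar c=\psi_{21}$. The vectors $f_1=e_1+ce_3$ and $f_2=e_4$ have images $u$ and $v_1$ and Gram matrix
\[
\begin{pmatrix}\psi_{11}&h(u,v_1)+c\pi^i\\ \psi_{21}&\zeta\end{pmatrix},
\]
which is $i$-perfect. Let $M_1$ be their span and $M_2\subseteq M'$ its complement as in Lemma~\ref{lem:wall}(b).

Put $\gamma=-\psi_{11}\psi_{21}^{-1}\in\fp$. Then $\psi(\cdot,f_1)$ vanishes on $e_1+\gamma e_4$, on $e_2-e_4$ and on $e_3$, while $\psi(e_3,f_2)=\pi^i$. So after adding suitable $\OO$-multiples of $e_3$, the first two of these vectors lie in $M_2$. They are independent modulo $\fp M'$ and therefore form a basis of $M_2$. Their images are $u+\gamma v_1$ and $v_2$.
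\end{proof}

\begin{lemma}\label{lem:move}
Let $M$ be an alternating datum of level $i$ on $(u,v)$. Let $j\ne i$ and $d=|i-j|$, and suppose that
\[
v\in\fp^{\max(0,i-j)}N_j,\qquad\nu(\psi_{22})\ge i+d .
\]
Then $T_M$ is defined by a datum of rank two and level $j$. If $\nu(\psi_{22})=i+d$, this datum is not alternating. If $d=1$ or $\Lambda=0$, the second hypothesis follows from the others.
\end{lemma}

\begin{proof}
Take the submodule of $D\otimes M$ with basis $\pi^de_1,e_2$ if $j>i$, and with basis $e_1,\pi^{-d}e_2$ if $j<i$. Its image under $\varphi$ lies in $L_j$. In the new Gram matrix the off-diagonal entries have valuation $j$, the first diagonal entry lies in $\fp^{j+1}$, and the second has valuation $\nu(\psi_{22})-(i+d)+j$. So this is a datum of level $j$, and the elements $m_x$ are unchanged. The last claim holds for $d=1$ because $M$ is alternating, and for $\Lambda=0$ because $\psi_{22}=q(v)$.
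\end{proof}

\subsection{Regular levels}
The next proposition shows that almost all of $Z_i$ comes from the two neighbouring occupied levels. It is the only place where perfectness of $k$ is used.

\begin{proposition}\label{prop:key}
Let $i$ be a regular level.
\begin{enumerate}
\item[(a)] If $N_i=L_i$, then $\dim W_i=r_i$ and $Z_i=\fp J_i+A_i+B_i$.
\item[(b)] If $N_i\ne L_i$, then the levels $i\pm1$ are defective, and $Z_i/(A_i+B_i)$ is a vector space over $k$ of dimension at most one. It is non-zero if and only if
\[
r_i=\dim W_i+2\qquad\text{or}\qquad n_{i-1}+2=n_i=n_{i+1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Lemma~\ref{lem:basic}(b) gives $N_j=L_j$ for $j=i\pm1$. If such a level $j$ is empty, it is regular with $Z_j=L_j$. Then $J_j=0$, and the argument can be repeated at $j$. Thus $J_j=0$ for all $j\neq i$ strictly between $i^-$ and $i^+$, and $N_j=L_j$ for $j=i^\pm$ when finite. Now $Z_i$ is the preimage of the radical \eqref{eq:rad}, so $\dim W_i=r_i$ and
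\[
Z_i=\fp J_i+\sum_{j\ge i^+}J_j+\sum_{j\le i^-}\fp^{i-j}J_j .
\]
By \eqref{eq:Li} the two sums lie in $A_i$ and $B_i$ respectively.

(b) \emph{Step 1: parity.} Let $x\in L_i\setminus N_i$. If $i-\mu(x)=2m$ were even, then $\pi^mx$ would be a root vector of level $i$ in $N_i\cap\fp L_i\subseteq Z_i$, against regularity. Hence
\begin{equation}\label{eq:parity}
\mu(x)=i+1-2m\quad\text{with }m\ge1 .
\end{equation}
So $\pi^mx$ and $\pi^{m-1}x$ are root vectors of levels $i+1$ and $i-1$. They lie in $Z_{i+1}$ and $Z_{i-1}$, because $h(\fp L,L_{i+1})\subseteq\fp^{i+2}$ and $h(L_i,L)\subseteq\fp^i$. Thus both levels are defective, and Lemma~\ref{lem:basic}(b) gives
\begin{equation}\label{eq:AB}
A_i=N_i\cap L_{i+1},\qquad B_i=N_i\cap\fp L_{i-1}.
\end{equation}

\emph{Step 2: $L_i/N_i$ is generated by any $x\in L_i$ with $\mu(x)=n_i$.} Let $y\in L_i$ with $j=\mu(y)<i$. By \eqref{eq:parity} some $x'\in\OO x$ has $\mu(x')=j$. Choose $\sigma\in q(x')$ and $\tau\in q(y)$ of valuation $j$. The map $c\mapsto c'=\sigma\bar c\sigma^{-1}$ induces an automorphism of $k$ of order at most two. Since $\sigma+\eps\bar\sigma=h(x',x')\in\fp^{j+1}$, we have
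\[
c\sigma-\eps\overline{c\sigma}\equiv(c+c')\sigma\bmod\fp^{j+1}\qquad(c\in\OO),
\]
and the left side lies in $\Lambda$. As $\sigma$ has maximal valuation in its coset, no $c$ satisfies $c+c'\equiv1\bmod\fp$. It follows that $k$ has characteristic two and that the automorphism is trivial. Therefore $c\sigma\bar c\equiv c^2\sigma\bmod\fp^{j+1}$. Since $k$ is perfect, we can choose $c$ such that the element
\[
c\sigma\bar c+\tau+h(cx',y)\in q(cx'+y)
\]
lies in $\fp^{j+1}$. Then $\mu(cx'+y)>j$. Repeating this gives $y\in\OO x+N_i$.

\emph{Step 3: counting dimensions.} By Step 2 the image $P$ of $N_i$ in $L_i/\fp L_i$ is a hyperplane. If $y\in cx+N_i$, then $\min(\mu(y),i)=\min(n_i+2\nu(c),i)$. So the image of $y\in L_i$ lies outside $P$ exactly when $\mu(y)=n_i$. Write the radical \eqref{eq:rad} as $C=C^+\oplus C^-$, in that order. Then $C^+\not\subseteq P$ means $n_{i+1}=n_i$, and $C^-\not\subseteq P$ means $n_{i-1}+2=n_i$.

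The preimage of $P\cap P^\perp$ in $N_i$ is $Z_i$. By \eqref{eq:AB}, the preimages of $P\cap C^+$ and $P\cap C^-$ are $A_i$ and $B_i$. Hence
\[
Z_i/(A_i+B_i)\cong(P\cap P^\perp)\big/\bigl((P\cap C^+)\oplus(P\cap C^-)\bigr).
\]
If $C\subseteq P$, this is the radical of the hyperplane $P/C$ of a non-degenerate space of dimension $r_i$. Its dimension $\delta$ is at most one, and $\dim W_i=r_i-1-\delta$. If $C\not\subseteq P$, then $P+C$ is the whole space, so $P^\perp=C$ and $\dim W_i=r_i$. In this case $P\cap C$ has codimension one in $C$. The quotient therefore has dimension one if $P$ contains neither $C^+$ nor $C^-$, and is zero otherwise.
\end{proof}

\subsection{Products of symmetries}

\begin{proposition}\label{prop:empty}
If $M$ is a datum of rank two and empty level, then $T_M$ is a product of at most two isometries defined by data of rank two and occupied level.
\end{proposition}

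\begin{proof}
Let $i$ be the level. We have $Z_i=N_i$ and $W_i=0$. In case (a) of Proposition~\ref{prop:key} this forces $J_i=0$. So in both cases $N_i/(A_i+B_i)$ has dimension at most one over $k$. In particular, at least one of $i^\pm$ is finite. After a change of basis, $M$ is a datum on $(u,v_1+v_2)$ with $v_1\in A_i$ and $v_2\in B_i$.

All data of level $i$ are alternating. By Lemma~\ref{lem:basic}(c), either $\Lambda=0$ or $i^\pm=i\pm1$, so the condition on $\psi_{22}$ in Lemma~\ref{lem:move} is automatic for $j=i^\pm$. If only one of $i^\pm$ is finite, that lemma moves $M$ to this level. Otherwise write $T_M=T_{M_2}T_{M_1}$ by Lemma~\ref{lem:split}, and move $M_1$ to the level $i^+$ and $M_2$ to the level $i^-$.
\end{proof}

\begin{theorem}\label{thm:symmetries}
Suppose that $k\neq\FF_2$, and that $k$ is perfect if it has characteristic two. Then every $g\in U(L)$ is a product of at most $4\rk(1-g)$ symmetries of $L$.
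\end{theorem}

\begin{proof}
By Proposition~\ref{prop:empty} and Lemma~\ref{lem:four}, each factor of rank two in Proposition~\ref{prop:gauss} is a product of at most eight symmetries. The total is at most $a+8b\le4\rk(1-g)$.
\end{proof}

\begin{corollary}\label{cor:quaternion}
Let $D$ be the quaternion division algebra over a non-Archimedean local field of characteristic not two, with its canonical involution. The unitary group of every non-degenerate hermitian or skew-hermitian lattice over the maximal order of $D$ is generated by symmetries.
\end{corollary}

\begin{proof}
The residue field of $D$ is a finite field with at least four elements.
\end{proof}

\section{The residue field with two elements}\label{sec:two}

From now on $k=\FF_2$. We identify $\fp^i/\fp^{i+1}$ with $\FF_2$ and put $\Gamma=U(L)/S(L)$.

\subsection{Exceptional levels}
Let $i$ be regular. Then $\Lambda$ has no element of valuation $i$. So for $x\in N_i$ all elements of $q(x)\cap\fp^i$ have the same residue $q_i(x)\in\FF_2$. The root vectors of level $i$ are the $x$ with $q_i(x)=1$. Hence $q_i$ vanishes on $Z_i$ and makes $W_i$ a quadratic space over $\FF_2$, whose polar form is induced by $h$ and is non-degenerate.

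A vector of $W_i$ is \emph{singular} if $q_i$ vanishes on it. A \emph{Lagrangian} is a totally singular subspace $I$ with $I=I^\perp$. We write $\HH$ for the hyperbolic plane over $\FF_2$. It has exactly one non-singular vector. A statement such as $W_i\cong\HH$ always includes that $i$ is finite and regular.

\begin{definition}\label{def:exceptional}
A level $i$ is \emph{exceptional} if one of the following holds:
\begin{enumerate}
\item[(E1)] $W_i\cong\HH\perp\HH$;
\item[(E2)] $W_i\cong\HH$ and $r_i=4$;
\item[(E3)] $W_i\cong\HH$ and $n_{i-1}+2=n_i=n_{i+1}$;
\item[(E4)] $W_i\cong\HH$ and $W_{i^+}\cong\HH$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:quotient}
If $k=\FF_2$ and $L$ has $t$ exceptional levels, then
\[
U(L)/S(L)\cong(\ZZ/2\ZZ)^t.
\]
\end{theorem}

We prepare the proof with two lemmas. Both rest on the following remark about a totally singular subspace $I$ of $W_i$. If $I^\perp$ is totally singular as well, then $I^\perp\subseteq I^{\perp\perp}=I$. So either $I^\perp$ contains a non-singular vector, or $I$ is a Lagrangian and $W_i$ is a sum of $\dim I$ copies of $\HH$.

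\begin{lemma}\label{lem:trivial}
Let $M$ be a datum of rank two and occupied level $i$ with $T_M\notin S(L)$. Then $i$ is regular and the image of $\varphi(M)$ in $W_i$ is a Lagrangian. In particular $W_i\cong\HH$ or $W_i\cong\HH\perp\HH$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:four}, $M$ is alternating and no root vector $s$ of level $i$ satisfies $h(s,\varphi M)\subseteq\fp^{i+1}$. So $i$ is regular, and the remark applies. Finally $W_i\ne0$, since $i$ is occupied.
\end{proof}

Let $R_j$ be the $\OO$-span of the root vectors of level $j$, with $R_{\pm\infty}=0$.

\begin{lemma}\label{lem:span}
Let $j$ be occupied. Then $R_j=N_j$ unless $W_j\cong\HH$. In that case $R_j=\OO s+Z_j$ for any root vector $s$ of level $j$, and this module has index two in $N_j$.
\end{lemma}

\begin{proof}
If $j$ has a root vector $s\in Z_j$, then for every $x\in N_j$ one of $x$ and $x+s$ is a root vector. If $j$ is regular, the root vectors form a non-empty union of cosets of $Z_j$, so $Z_j\subseteq R_j$. This settles the case $W_j\cong\HH$. Otherwise every singular vector $x\neq0$ of $W_j$ is orthogonal to a non-singular vector $y$, and so is the sum of the non-singular vectors $x+y$ and $y$.
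\end{proof}

\subsection{A biadditive symbol}
Let $i$ be regular and occupied. We call $(u,v)\in N_i\times N_i$ a \emph{singular pair} if the images of $u$ and $v$ span a totally singular subspace of $W_i$. Data of level $i$ on a singular pair exist: choose any $\psi_{11}\in q(u)\cap\fp^{i+1}$, any $\psi_{22}\in q(v)\cap\fp^{i+1}$ and any $\psi_{21}$ of valuation $i$, and put $\psi_{12}=h(u,v)-\eps\bar\psi_{21}$. All data of level $i$ on $(u,v)$ arise in this way, and they are alternating.

\begin{proposition}\label{prop:symbol}
Let $M$ be a datum of level $i$ on a singular pair $(u,v)$. The class $[u,v]_i$ of $T_M$ in $\Gamma$ depends only on $u$ and $v$ modulo $\fp N_i$. For singular pairs $(u,v)$, $(u,v')$ and $g\in U(L)$ we have
\begin{gather*}
[u,v]_i=[v,u]_i=[u,u+v]_i,\qquad[u,v+v']_i=[u,v]_i[u,v']_i,\\
[u,v]_i^2=1,\qquad g[u,v]_ig^{-1}=[gu,gv]_i .
\end{gather*}
\end{proposition}

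\begin{proof}
We first show that $T_M\in S(L)$ if $v=\pi y$ with $y\in N_i$. If $\Lambda\ne0$, the level $i+1$ is defective by Lemma~\ref{lem:basic}(c). We move $M$ there by Lemma~\ref{lem:move} and apply Lemma~\ref{lem:trivial}. Now let $\Lambda=0$. By Lemma~\ref{lem:trivial} we may assume that $W_i\cong\HH$ and $u\notin Z_i$. Replacing $e_2$ by $e_2-\pi e_1$ if necessary, we arrange that the image of $y$ in $W_i$ is zero or non-singular. The basis $\pi e_1,\pi^{-1}e_2$ gives a datum of level $i$ on $(\pi u,y)$ with the same isometry. Its image in $W_i$ is not a Lagrangian, so $T_M\in S(L)$.

Now let $(u,v)$ be arbitrary, and apply Lemma~\ref{lem:split} with $v_2\in\fp N_i$. By the first paragraph $T_{M_2}\in S(L)$. So, keeping $u$, $\psi_{11}$ and $\psi_{21}$ fixed, we may change $v$ modulo $\fp N_i$ and choose $\psi_{22}$ freely without changing the class of $T_M$. Multiplying $e_2$ by a unit multiplies $\psi_{21}$ by that unit, and does not change $v$ modulo $\fp N_i$ because $k=\FF_2$. Hence the class depends only on $u$, $\psi_{11}$ and $v+\fp N_i$. Exchanging $e_1$ and $e_2$, we see that it also depends only on $v$, $\psi_{22}$ and $u+\fp N_i$. Together these prove the first assertion.

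The first two identities are changes of basis, and additivity is Lemma~\ref{lem:split}. It gives $[u,v]_i^2=[u,2v]_i=1$. Conjugation by $g$ replaces $\varphi$ by $g\varphi$.
\end{proof}

\subsection{The quotient by the symmetries}
Let $\Gamma_i\subseteq\Gamma$ be generated by the classes of the isometries defined by data of rank two and occupied level at most $i$. By Propositions~\ref{prop:gauss} and~\ref{prop:empty} and Lemma~\ref{lem:trivial}, we have $\Gamma_i=1$ for small $i$ and $\Gamma_i=\Gamma$ for large $i$.

\begin{proposition}\label{prop:step}
If $i$ is not exceptional, then $\Gamma_i=\Gamma_{i-1}$. If $i$ is exceptional, there are a symbol $\gamma_i=[u,v]_i$, central in $\Gamma$, and a homomorphism $\chi_i\colon\Gamma\to\ZZ/2\ZZ$ with
\[
\Gamma_i=\Gamma_{i-1}\langle\gamma_i\rangle,\qquad\chi_i(\Gamma_{i-1})=0,\qquad\chi_i(\gamma_i)=1 .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trivial} we may assume that $W_i\cong\HH\perp\HH$ or $W_i\cong\HH$. Then $\Gamma_i$ is generated by $\Gamma_{i-1}$ and the symbols of pairs spanning a Lagrangian, and all other symbols of level $i$ are trivial.

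\emph{First case: $W_i\cong\HH\perp\HH$.} A symbol with an entry in $Z_i$ is trivial. By Proposition~\ref{prop:symbol}, the symbol of a pair spanning a Lagrangian therefore depends only on that Lagrangian. Write $W_i=P_1\perp P_2$ with anisotropic planes $P_1$ and $P_2$. The non-singular vectors are the non-zero vectors of $P_1\cup P_2$, and the Lagrangians are the graphs of the linear isomorphisms $P_1\to P_2$. The symmetries of level $i$ induce the reflections of $W_i$. These preserve both planes and generate $\GL(P_1)\times\GL(P_2)$. So $S(L)$ is transitive on the Lagrangians. They all have the same symbol $\gamma_i$, which is consequently central.

Let $\chi_i(g)$ record whether $g\in U(L)$ interchanges $P_1$ and $P_2$. By Lemma~\ref{lem:wall}(a) and \eqref{eq:incl}, data of level $j\neq i$ act trivially on $W_i$. Thus $\chi_i$ vanishes on $S(L)$ and on $\Gamma_{i-1}$. Let $M$ be a datum on a pair spanning a Lagrangian $I$, and let $x\in N_i$ represent a non-zero vector of $P_1$. This vector is not in $I=I^\perp$, so $m_x\notin\fp M$. Hence $T_Mx-x$ represents a non-zero vector of $I$. Since $I\cap P_1=0$, the map $T_M$ does not preserve $P_1$, and $\chi_i(\gamma_i)=1$.

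\emph{Second case: $W_i\cong\HH$.} Choose $u\in N_i\setminus Z_i$ with $q_i(u)=0$, and consider the homomorphism
\[
f\colon Z_i\longrightarrow\Gamma,\qquad z\longmapsto[u,z]_i .
\]
It depends only on the image of $u$ in $W_i$, since symbols with both entries in $Z_i$ are trivial. A symmetry of level $i$ interchanges the two non-zero singular vectors of $W_i$ and acts trivially on $Z_i/\fp N_i$. So $f$ does not depend on $u$ at all, and $gf(z)g^{-1}=f(gz)$ for $g\in U(L)$. Every symbol of level $i$ is a value of $f$.

For $z\in B_i$ we can compute $f(z)$ with a datum satisfying $\nu(\psi_{22})\ge2i-i^-$. Lemma~\ref{lem:move} then gives $f(B_i)\subseteq\Gamma_{i-1}$. If $z=\pi^{\max(0,i-j)}s$ with a root vector $s$ of level $j\ne i$, we can take $\nu(\psi_{22})=i+|i-j|$. Lemmas~\ref{lem:move} and~\ref{lem:four} then give $f(z)=1$. As $f$ is trivial on $\fp N_i$, its kernel is an $\OO$-module, and so
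\begin{equation}\label{eq:kernel}
f\bigl(\fp^{\max(0,i-j)}R_j\bigr)=1\qquad(j\ne i).
\end{equation}
Thus the $U(L)$-stable submodule
\[
Y=\fp N_i+R_{i^+}+B_i\subseteq Z_i
\]
satisfies $f(Y)\subseteq\Gamma_{i-1}$. We claim that $Y=Z_i$ if $i$ is not exceptional, and that otherwise $Y$ has index two and $\gamma_i=f(z)$ is central for a suitable $z\in Z_i\setminus Y$.

Suppose that $N_i\neq L_i$. The levels $i^\pm=i\pm1$ are defective, so (E4) fails. By Lemma~\ref{lem:span} and \eqref{eq:kernel} we have $Y=A_i+B_i$ and $f(Y)=1$. Proposition~\ref{prop:key}(b) shows that $Z_i/Y$ has order two if (E2) or (E3) holds, and is zero otherwise. In the former case $f$ is constant on the $U(L)$-stable set $Z_i\setminus Y$, so its value there is central.

Suppose that $N_i=L_i$. Then $r_i=2$, and $n_i=i<n_{i+1}$ by Lemma~\ref{lem:basic}(b), so (E2) and (E3) fail. By Proposition~\ref{prop:key}(a) and Lemma~\ref{lem:span} we have $Y=Z_i$ unless (E4) holds. If it holds, put $j=i^+$. Then $Z_i/Y$ has order at most two and is generated by any $z\in N_j\setminus R_j$. For a root vector $s$ of level $j$ we have $h(z,s)\notin\fp^{j+1}$, whereas $h(Y,s)\subseteq\fp^{j+1}$ because $Y\subseteq\fp L+\OO s+Z_j$. Hence $z\notin Y$. By \eqref{eq:kernel}, $f$ is constant on the $U(L)$-stable set $N_j\setminus R_j$, so $f(z)$ is central. This proves the claim.

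It remains to define $\chi_i$ when $Z_i/Y$ has order two. Fix a root vector $w$ of level $i$. It represents the only non-singular vector of $W_i$, so we may put
\[
\chi_i(g)=gw-w+Y\in Z_i/Y\qquad(g\in U(L)).
\]
This is a homomorphism, because $U(L)$ acts trivially on a group of order two. We evaluate it with Lemma~\ref{lem:wall}(a), \eqref{eq:incl} and Lemma~\ref{lem:span}.
\begin{itemize}
\item A datum of occupied level $j<i$ moves $w$ by an element of $\fp^{i-j}N_j\subseteq B_i$.
\item A symmetry of level $j>i$ moves $w$ by an element of $R_j\subseteq R_{i^+}$.
\item A symmetry $S_{s,\sigma}$ of level $i$ moves $w$ by an element of $\fp N_i$, since $s$ and $w$ have the same image in $W_i$.
\end{itemize}
So $\chi_i$ vanishes on $S(L)$ and on $\Gamma_{i-1}$. Finally, for a datum $M$ on $(u,z)$ we have $\nu(h(w,u))=i$ and $h(w,z)\in\fp^{i+1}$. This gives $m_w\equiv e_2\bmod\fp M$, and hence $\chi_i(f(z))=z+Y$.
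\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
Since $\gamma_i^2=1$, Proposition~\ref{prop:step} gives $\Gamma_i\cong\Gamma_{i-1}\times\ZZ/2\ZZ$ at every exceptional level, and $\Gamma_i=\Gamma_{i-1}$ at all others. So the $\gamma_i$ form a basis of $\Gamma$.
\end{proof}

\begin{example}\label{ex:types}
All four conditions occur in the quadratic case. The level $0$ satisfies (E1) for $H(0)\perp H(0)$. It satisfies (E2) for the sum of $H(0)$ and the form $\pi^{-1}x^2+xy$. If $\nu(2)=2$, it satisfies (E3) for the sum of $H(0)$ and the form $\pi^{-1}x^2+\pi^{-3}y^2$. For $H(s_1)\perp\dots\perp H(s_m)$ with $s_1<\dots<s_m$, the occupied levels are $s_1,\dots,s_m$, each with residual space $\HH$. All but the last satisfy (E4), and $t=m-1$.
\end{example}

\begin{remark}\label{rem:hermitian}
If $\Lambda\ne0$, only (E1) can occur. Indeed, let $W_i\cong\HH$. Then $\Lambda$ has elements of every valuation congruent to $i+1$ modulo $2$. So $i+1$ is defective and (E4) fails. Moreover, since $k=\FF_2$, no such integer is a value of $\mu$. By \eqref{eq:parity} we get $N_i=L_i$, so (E2) and (E3) fail. In particular, for a hermitian lattice over a ramified quadratic extension with residue field $\FF_2$, the group $U(L)/S(L)$ is elementary abelian of rank $\#\{i\mid W_i\cong\HH\perp\HH\}$. This refines the appendix of \cite{BH}.
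\end{remark}

\subsection{Proof of the generation theorem}

\begin{theorem}\label{thm:eichler}
Let $L$ be a quadratic lattice over a henselian discrete valuation ring with residue field $\FF_2$. Then each $\gamma_i$ is the class of an Eichler transformation \eqref{eq:eichler}. Hence every element of $O(L)$ is a product of symmetries of $L$ and at most $t$ Eichler transformations of $L$.
\end{theorem}

\begin{proof}
By construction $\gamma_i=[u,v]_i$, where $u$ has non-zero image in $W_i$, and the image of $v$ is either zero or independent of it. So there is $u'\in N_i$ with $\nu(h(u,u'))=i$ and $h(v,u')\in\fp^{i+1}$. Adding $u$ to $u'$ if necessary, we get $q_i(u')=0$. The plane $P=\OO u+\OO u'$ lies in $N_i$ and $h$ is $i$-perfect on it, so $L=P\perp L'$ for some $L'$.

The polynomial $\pi^{-i}q(u+Xu')$ reduces to $X$ modulo $\fp$, and so has a root in $\fp$ by Hensel's lemma. Changing $u$ modulo $\fp P$, we may therefore assume $q(u)=0$. Subtracting a multiple of $u$ from $u'$ and scaling by a unit, we may also assume $q(u')=0$ and $h(u,u')=\pi^i$. Since $h(v,P)\subseteq\fp^{i+1}$, the component of $v$ in $P$ lies in $\fp P$, and we may assume $v\in L'$. By Proposition~\ref{prop:symbol} these changes do not affect $[u,v]_i$. Now the datum on $(u,v)$ with Gram matrix
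\[
\begin{pmatrix}0&\pi^i\\-\pi^i&q(v)\end{pmatrix}
\]
has
\[
m_x=\bigl(\pi^{-i}h(x,v)+\pi^{-2i}q(v)h(x,u)\bigr)e_1-\pi^{-i}h(x,u)e_2 ,
\]
so its isometry is \eqref{eq:eichler}.
\end{proof}

The valuation ring of a local field is henselian and has perfect residue field. The theorem of the introduction therefore follows from Theorems~\ref{thm:symmetries}, \ref{thm:quotient} and~\ref{thm:eichler}.

\appendix

\section{Imperfect residue fields}

In the quadratic case, neither hypothesis of Theorem~\ref{thm:symmetries} can be dropped.

\begin{theorem}\label{thm:rings}
Let $\OO$ be a commutative discrete valuation ring with residue field $k$. Then $O(L)=S(L)$ holds for all non-degenerate quadratic lattices over $\OO$ if and only if $k$ is neither $\FF_2$ nor an imperfect field of characteristic two.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:symmetries} and~\ref{thm:quotient} and Example~\ref{ex:types}, it remains to treat imperfect $k$ of characteristic two. Let $\theta$ be a unit whose residue is not a square, and equip $L=\OO^4$ with
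\[
q=\pi^{-1}(x_1^2+\theta x_2^2)+x_1y_1+x_2y_2+\pi(y_1^2+\theta^{-1}y_2^2).
\]
Since $2\in\fp$, the polar form is $0$-perfect. A value of $q$ lies in $\fp$ if $x_1,x_2\in\fp$, and has valuation $-1$ otherwise. So the level $0$ is empty. For a root $(s,\sigma)$ of level $i<0$ we have $h(L,s)\sigma^{-1}\subseteq\fp$, and for a root of level $i>0$ we have $s\in\fp L$. Hence $S(L)$ acts trivially on $L/\fp L$.

Let $u$ and $v$ be the basis vectors belonging to $y_1$ and $y_2$. The datum of level $0$ on $(u,v)$ with Gram matrix
\[
\begin{pmatrix}\pi&1\\-1&\pi\theta^{-1}\end{pmatrix}
\]
moves the basis vector belonging to $x_1$ by $v$ modulo $\fp L$. Its isometry is therefore not in $S(L)$.
\end{proof}

Eichler transformations do not repair this failure in general. Let $k=\FF_2(X)$ and let $\theta$ lift $X$. Replacing $x_1,x_2,y_2$ by $\pi x_1,\pi x_2,\theta y_2$ turns $\pi^{-1}q$ into
\[
(x_1^2+x_1y_1+y_1^2)+\theta(x_2^2+x_2y_2+y_2^2).
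\]
Over $\FF_2(X)$ the form $x^2+xy+y^2$ is anisotropic and its non-zero values have even order at $X=0$. So the reduction of the displayed form is anisotropic, and hence so is $q$. This lattice has no non-trivial Eichler transformations at all, and yet $O(L)\ne S(L)$.

\begin{thebibliography}{99}

\bibitem{AC} L.~Arenas-Carmona, \emph{Spinor norm for local skew-hermitian forms}, Contemp. Math. \textbf{344} (2004), 19--29.

\bibitem{AQ} L.~Arenas-Carmona and P.~Quiroz, \emph{Spinor norm for skew-hermitian forms over quaternion algebras}, arXiv:1306.4766.

\bibitem{Boege} S.~B\"oge, \emph{Schiefhermitesche Formen \"uber Zahlk\"orpern und Quaternionenschiefk\"orpern}, J. Reine Angew. Math. \textbf{221} (1966), 85--112.

\bibitem{BH} S.~Brandhorst and T.~Hofmann, \emph{Generation of local unitary groups}, with an appendix by S.~Manthe, arXiv:2104.12529.

\bibitem{CLL} S.~Cho, C.-h.~Lee and J.~Lee, \emph{A uniform closed formula for local densities of dyadic quadratic lattices}, arXiv:2612.10202.

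\bibitem{HO} A.~J. Hahn and O.~T. O'Meara, \emph{The classical groups and $K$-theory}, Springer, Berlin, 1989.

\bibitem{Hayakawa} K.~Hayakawa, \emph{Generation of local integral unitary groups over an unramified dyadic local field}, J. Fac. Sci. Univ. Tokyo Sect. I \textbf{15} (1968), 1--11.

\bibitem{Kneser} M.~Kneser, \emph{Klassenzahlen indefiniter quadratischer Formen in drei oder mehr Ver\"anderlichen}, Arch. Math. \textbf{7} (1956), 323--332.

\bibitem{OP1} O.~T. O'Meara and B.~Pollak, \emph{Generation of local integral orthogonal groups}, Math. Z. \textbf{87} (1965), 385--400.

\bibitem{OP2} O.~T. O'Meara and B.~Pollak, \emph{Generation of local integral orthogonal groups. II}, Math. Z. \textbf{93} (1966), 171--188.

\bibitem{Taylor} D.~E. Taylor, \emph{The geometry of the classical groups}, Heldermann, Berlin, 1992.

\bibitem{Wall} G.~E. Wall, \emph{The structure of a unitary factor group}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{1} (1959).

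\bibitem{Xu} F.~Xu, \emph{Generation of integral orthogonal groups over dyadic local fields}, Pacific J. Math. \textbf{167} (1995), 385--398.

\end{thebibliography}

\end{document}
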